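\documentclass[preprint,nofootinbib,11pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\nn}{\nonumber}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\hg}{\hat g}
\newcommand{\eps}{\epsilon}
\newcommand{\msbar}{\ensuremath{\overline{\rm MS}}}

\begin{document}

\title{Three-loop analysis of the Higgs trilinear coupling in classically scale-invariant models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the prediction for the Higgs trilinear coupling in models with classical scale invariance (CSI) from two loops to three, for vanishing electroweak gauge couplings. The zero-momentum coupling is infrared divergent at this order, so we work on shell. We derive a formula for CSI models whose flat direction is a Higgs doublet, with or without loop-induced mixing. It involves the one-loop potential, the two-loop $\beta$ functions, the two-loop $hWW$ coupling and one universal function, but no three-loop integral. For the $O(N)$-symmetric model we obtain the complete three-loop correction in closed form, including top-Yukawa and QCD terms. At the ends of the allowed parameter ranges for $N=1$ and $N=4$ it lowers the coupling modifier $\kappa_\lambda$ by $0.007$ to $0.021$. For the CSI Two-Higgs-Doublet Model with degenerate masses we obtain the purely scalar three-loop terms. Their leading dependence on $\cot2\beta$ is twice as large as that of the two-loop terms and has the opposite sign.
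\end{abstract}

\maketitle

\section{Introduction}

The shape of the Higgs potential is still largely unknown, and the trilinear coupling $\lambda_{hhh}$ gives the most direct access to it. Theories with classical scale invariance (CSI) make a sharp prediction for this coupling. They contain no mass parameter, and the electroweak (EW) symmetry is broken by loop effects along a flat direction of the tree-level potential~\cite{CW,GW}. At one loop, $\lambda_{hhh}$ is $5/3$ times its tree-level Standard Model (SM) value, whatever the particle content~\cite{Hill,HKO}.

Braathen, Kanemura and Shimoda~\cite{BKS} computed the leading two-loop corrections at zero external momentum. They found that these corrections are model dependent, and sizeable both in an $O(N)$-symmetric singlet model and in the CSI Two-Higgs-Doublet Model (2HDM) of Ref.~\cite{LP}. The momentum dependence of the one-loop vertex had been studied in Ref.~\cite{FS}. The Higgs mass matrix of the CSI-2HDM was later examined in Refs.~\cite{EL,Slavich}. In particular, Slavich~\cite{Slavich} showed that loop-induced mixing, neglected in Ref.~\cite{BKS}, shifts the Higgs mass significantly at two-loop order. Outside CSI, two-loop self-couplings are now known for general renormalisable theories~\cite{BBGP}; see also Refs.~\cite{BEV,BNW}.

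The observed Higgs mass requires large quartic couplings in these models, so the accuracy of a two-loop prediction is not obvious. To our knowledge no complete three-loop prediction exists. The closest work is that of Hill~\cite{Hill}, who expressed the derivatives of a renormalisation-group (RG) improved potential through $\beta$ functions to all orders. A physical three-loop coupling also requires threshold corrections, field normalisation, mixing, momentum dependence, and loops of the Higgs and Goldstone bosons themselves. These last loops are infrared divergent at zero momentum.

In this paper we include all of these effects and obtain the on-shell coupling at three loops. The general result is eq.~(\ref{eq:main}) with eq.~(\ref{eq:R}). The tools are known ones: Hill's RG argument, the separation of hard and soft momenta~\cite{BS} as applied to effective potentials~\cite{Goldstone,MN}, and the geometric form of the Higgs effective theory~\cite{AJM}.

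Section~\ref{sec:gen} derives the general formula. Sections~\ref{sec:ON} and~\ref{sec:2HDM} apply it to the two models of Ref.~\cite{BKS}. Section~\ref{sec:disc} discusses its scope and section~\ref{sec:sum} summarises. The appendices contain the loop functions, the two-loop kinetic terms and the 2HDM $\beta$ functions.

\section{Classically scale-invariant theories at three loops}
\label{sec:gen}

\subsection{Assumptions and definitions}

We consider renormalisable CSI theories of scalars, fermions and gluons. The EW gauge bosons act only as external sources. We make three assumptions:
\begin{enumerate}
\item The flat direction is the neutral component of a combination of doublets $\Phi_i$, and only doublets receive tadpoles.
\item All scalars are heavy, except the Higgs boson $h$ and the three Goldstone bosons.
\item Each fermion is either heavy or massless. The top quark counts as heavy, as in Refs.~\cite{BKS,FS}.
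\end{enumerate}
Let $\rho^2=2\sum_i\Phi_i^\dagger\Phi_i$, and define
\begin{equation}
\lambda\equiv4\min_{\rho=1}V^{(0)}\,,
\label{eq:lam}
\end{equation}
where $V^{(0)}$ is the tree-level potential with \msbar{} couplings at the scale $Q$. With one doublet, $\lambda$ is the coefficient of $|\Phi|^4$. Radiative symmetry breaking requires $\lambda=\mathcal O(\kappa)$, where $\kappa=1/16\pi^2$, and gives $M_h^2=\mathcal O(\kappa)$. We call a term ``$n$-loop'' if it is of order $\kappa^n$ in this counting. We use $v=(\sqrt2G_F)^{-1/2}$.

The third derivative of the effective potential contains the Goldstone term $\frac32\kappa(\partial m_G^2/\partial h)^3/m_G^2$. At the minimum $\partial m_G^2/\partial h=M_h^2/v$ and $m_G^2=0$. The zero-momentum coupling is therefore singular, and in CSI models the singularity first appears at three loops.

We instead define $\hat\lambda_{hhh}$ as the real part of the amputated three-point function with all three legs at the Higgs pole, multiplied by the pole residue to the power $3/2$. This quantity does not depend on the parametrisation of the fields. We write
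\begin{equation}
\kappa_\lambda\equiv\frac{v\,\hat\lambda_{hhh}}{3M_h^2}\,.
\end{equation}

\subsection{The effective theory of the light fields}

Loop momenta are either of the order of the heavy masses (hard) or of order $M_h$ (soft)~\cite{BS}. The hard contributions form a local Lagrangian,
\begin{equation}
\mathcal L=\frac12(\partial h)^2+\frac12F(h)^2(\partial\vec n)^2-W(F)+\mathcal L_4+\dots\,,\qquad \kappa_V\equiv\frac{dF}{dh}\,.
\label{eq:L}
\end{equation}
The unit four-vector $\vec n$ contains the Goldstone bosons, and $\mathcal L_4$ contains four derivatives. The function $F$ is normalised by the $W$ mass term, $M_W=g_2F/2$. Thus $\kappa_V$ is the hard part of the $hWW$ coupling modifier.

The function $W$ is the minimum of the hard potential over the heavy directions at fixed $F$. This accounts for mixing. The minimising direction turns with $\log F$ at a rate $\mathcal O(\kappa)$. Exchange of heavy fields therefore contributes to $\mathcal L_4$ only at $\mathcal O(\kappa^2)$.

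For $p^2\sim M_h^2=\mathcal O(\kappa)$, the three-loop amplitude has four ingredients:
\begin{itemize}
\item $W$ at three loops;
\item the two-derivative terms at two loops;
\item $\mathcal L_4$ at one loop;
\item one soft loop with leading-order vertices.
\end{itemize}
Operators with gluons or massless fermions enter only through soft loops of higher order. So does the difference between the charged and neutral Goldstone kinetic terms.

\subsection{Renormalisation group}

Set $t=\log(F/v)$, and denote $d/dt$ by a prime. At leading order $W=\frac14M_h^2v^2e^{4t}(t-\frac14)$, and the light masses are
\begin{equation}
m_h^2=M_h^2e^{2t}(1+3t)\,,\qquad m_G^2=M_h^2e^{2t}\,t\,.
\label{eq:light}
\end{equation}
The quantity $F$ is RG invariant. The scale dependence of $W$ must cancel that of the soft loop $\frac\kappa4\sum m^4(\log m^2/Q^2-\frac32)$. Hence $dW/d\log Q=\frac\kappa2(m_h^4+3m_G^4)$. Integrating from $Q$ to $Qe^t$ gives
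\begin{equation}
W=\frac14F^4\Lambda\big(z(Qe^t)\big)-\frac\kappa2\,t\,(m_h^4+3m_G^4)\,.
\label{eq:W}
\end{equation}
Here $z$ denotes the running couplings, and $\Lambda$ is $4W/F^4$ at a fixed ratio of the renormalisation scale to $F$. By dimensional analysis $\Lambda$ depends on $F$ only through $z$. The same holds for $\kappa_V$. On both quantities $d/dt$ therefore acts as
\begin{equation}
\D=\kappa\D_1+\kappa^2\D_2+\dots\,,\qquad\D_n=\sum_a\beta_a^{(n)}\frac{\partial}{\partial z_a}\,.
\end{equation}

The last term of eq.~(\ref{eq:W}) is of three-loop order, and we treat it in the next subsection. For the first term the minimum condition is $\Lambda+\Lambda'/4=0$. It implies $W''=v^4(\Lambda'+\Lambda''/4)$ and $W'''=8W''+v^4(\Lambda''+\Lambda'''/4)$. Using $d/dh=(\kappa_V/F)\,d/dt$, we find
\begin{align}
m_0^2\equiv\frac{d^2W}{dh^2}&=v^2\kappa_V^2\Big(\Lambda'+\frac14\Lambda''\Big)\,,\label{eq:mass}\\
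\frac{d^3W}{dh^3}&=\frac{m_0^2}{v}\big(5\kappa_V+3\kappa_V'\big)+v\,\kappa_V^3R\,,\qquad R\equiv\Lambda''+\frac14\Lambda'''\,.\label{eq:third}
\end{align}

Now expand $\Lambda=\lambda+\kappa\Lambda^{(1)}+\dots$. Write $F^2=\rho^2(1+\kappa Y^{(1)}+\dots)$. To first order, the minimum of $V/F^4$ is obtained by evaluating the correction along the direction selected by eq.~(\ref{eq:lam}). This gives
\begin{equation}
\Lambda^{(1)}=\mathrm{Str}\,\frac{m^4}{F^4}\Big(\log\frac{m^2}{Q^2}-\frac32\Big)-2\lambda Y^{(1)}\,,
\label{eq:Lam1}
\end{equation}
where the supertrace runs over the heavy states.

The hard coefficients are regular at $\lambda=0$. Each derivative brings an explicit factor $\kappa$, and $R$ contains at least two derivatives. Through three loops, therefore,
\begin{equation}
R=\kappa^2\D_1^2\lambda+\kappa^3\Big[(\D_1\D_2+\D_2\D_1)\lambda+\D_1^2\Lambda^{(1)}+\frac14\D_1^3\lambda\Big]\,.
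\label{eq:R}
\end{equation}
After the derivatives are taken, $\lambda$ is replaced by $-\kappa(\Lambda^{(1)}+\D_1\lambda/4)$, as the minimum condition requires. Neither the two-loop potential nor the three-loop $\beta$ functions appear in eq.~(\ref{eq:R}).

\subsection{Soft loops and four-derivative terms}

The remaining contributions start at three loops, so they perturb the leading-order theory linearly. In that theory $F=v+h$, and the potential satisfies $W_{hhh}-5W_{hh}/F+9W_h/F^2=0$ for all $F$.

Suppose a perturbation adds a tadpole $\mathcal T$, a self-energy $\Pi(p^2)$, a vertex $\Gamma$ and a relative shift $\delta_F$ of $F^2$. We impose $W_h+\mathcal T=0$ and $M_h^2=W_{hh}+\Pi(M_h^2)$ at fixed $G_F$. The identity above then gives
\begin{equation}
\delta\hat\lambda_{hhh}=\Gamma-\frac{5\,\Pi}{v}+\frac{9\,\mathcal T}{v^2}+\frac{M_h^2}{v}\Big(\frac{15}{2}\frac{d\Pi}{dp^2}+\frac52\delta_F\Big)\,,
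\label{eq:pert}
\end{equation}
with every $p_i^2=M_h^2$.

Consider a real scalar whose squared mass has derivatives $u_1,u_2,u_3$ with respect to $h$. In terms of the functions of appendix~\ref{app:loop}, it contributes
\begin{equation}
\mathcal T=\frac\kappa2u_1J\,,\quad\Pi=\frac\kappa2\big(u_2J-u_1^2B_0\big)\,,\quad\Gamma=\kappa\Big(\frac12u_3J-\frac32u_1u_2B_0+u_1^3C_0\Big)\,.
\label{eq:scalar}
\end{equation}
For a Dirac fermion the momentum-dependent parts are
\begin{equation}
\Pi=\frac{2\kappa m^2}{v^2}(4m^2-p^2)B_0\,,\qquad\Gamma=\frac{4\kappa m^4}{v^3}\big[6B_0-(8m^2-3p^2)C_0\big]\,.
\end{equation}
We now list the contributions to eq.~(\ref{eq:pert}) in units of $\kappa M_h^4/v^3$, with $L=\log(M_h^2/Q^2)$.

\emph{Heavy loops.} Only the $p^4$ terms are new, since the lower ones are contained in $W$ and $F(h)$. A scalar has $\Pi=-\kappa p^4/30v^2$ and $\Gamma=\kappa p^4/6v^3$, and contributes $-1/6$. A Dirac fermion has $\Pi=-\kappa p^4/5v^2$ and $\Gamma=5\kappa p^4/6v^3$, and contributes $-7/6$. Neither number depends on the heavy mass.

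\emph{Higgs loop.} In units $M_h=v=1$, eq.~(\ref{eq:light}) gives $u_i=(5,11,6)$. The contribution is
\begin{equation}
18L+\frac{223}{4}-\frac{85\pi}{2\sqrt3}+125K_1\,.
\end{equation}

\emph{Goldstone loops.} Here $u_i=(1,3,2)$, and the three bosons together give $6L-\frac34-3K_0$. The constants $K_0$ and $K_1$ are defined in eq.~(\ref{eq:K}).

\emph{Fermi constant.} The Higgs--Goldstone loop in the Goldstone self-energy gives $\delta_F=\kappa M_h^2/2v^2$. It contributes $5/4$.

\emph{Last term of eq.~(\ref{eq:W}).} This term equals $\kappa M_h^4e^{4t}\psi(t)$ with $\psi=-\frac12(t+6t^2+12t^3)$. It contributes $4\psi''+\psi'''=-60$ at $t=0$.

\subsection{The trilinear coupling at three loops}

Adding these terms to eq.~(\ref{eq:third}), we obtain
\begin{equation}
\boxed{\;\kappa_\lambda=\frac53\kappa_V+\kappa_V'+\frac{v^2\kappa_V^3R}{3M_h^2}+\frac{\kappa M_h^2}{3v^2}\Big[24\log\frac{M_h^2}{Q^2}+\mathcal S-\frac{n_S+7n_D}{6}\Big]\;}
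\label{eq:main}
\end{equation}
up to four-loop terms, where
\begin{equation}
\mathcal S=125K_1-3K_0-\frac{85\pi}{2\sqrt3}-\frac{15}4\simeq-3.96\,.
\end{equation}
Here $n_S$ counts the heavy real scalars and $n_D$ the heavy Dirac fermions, including colour.

The first term needs $\kappa_V$ at two loops. The second needs only $\D_1$ acting on its one-loop value. The heavy couplings first enter at two loops, so the two-loop form of eq.~(\ref{eq:mass}) suffices to eliminate one of them.

From now on we absorb a factor $\kappa$ into every quartic coupling, into $y_t^2$ and $g_3^2$, and into $\Lambda$ and $R$. We also define $\xi=\kappa M_h^2/v^2$. The third term of eq.~(\ref{eq:main}) then reads $\kappa_V^3R/3\xi$.

\section{$N$-scalar models}
\label{sec:ON}

\subsection{Model definition}

The tree-level potential is
\begin{equation}
V^{(0)}=\lambda|\Phi|^4+\lambda_{\Phi S}\vec S^2|\Phi|^2+\frac14\lambda_S(\vec S^2)^2\,,
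\end{equation}
where $\vec S$ contains $N$ real singlets. We abbreviate $x=\lambda_{\Phi S}$, $s=(N+2)\lambda_S$, $r=y_t^2/2$ and $g=g_3^2$. For a Higgs background $\varphi$, the tree-level masses satisfy $\kappa m_S^2=x\varphi^2$ and $\kappa m_t^2=r\varphi^2$.

The required terms of the $\beta$ functions~\cite{MV} are
\begin{align}
\D\lambda&=24\lambda^2+24\lambda r-24r^2+2Nx^2\nn\\
&\quad+\big[240r^3-128gr^2-16Nx^3+\lambda(160gr-12r^2-20Nx^2)\big]\,,\nn\\
\D\log x&=12\lambda+2s+8x+12r\nn\\
&\quad+\Big[80gr-54r^2-48xr-2(N+20)x^2-24xs-\frac{10s^2}{N+2}\Big]\,,\nn\\
\D\log r&=18r-16g+\big[144gr-96r^2-216g^2+2Nx^2\big]\,,\nn\\
\D s&=\frac{2(N+8)}{N+2}s^2+8(N+2)x^2\,,\qquad\D g=-14g^2\,,
\end{align}
with the two-loop terms in square brackets.

Let $l_S=\log(m_S^2/Q^2)$ and $l_t=\log(m_t^2/Q^2)$. The top loop gives $Y^{(1)}=-6r(l_t-\frac12)$, so that
\begin{equation}
\Lambda=\lambda+Nx^2\big(l_S-\tfrac32\big)-12r^2\big(l_t-\tfrac32\big)+12\lambda r\big(l_t-\tfrac12\big)+\dots
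\label{eq:LamON}
\end{equation}
We express the results through $X=\kappa M_S^2/F^2$ and $T=\kappa M_t^2/F^2$. As in Ref.~\cite{BKS}, $M_S$ and $M_t$ are one-loop pole masses computed with a massless Higgs boson:
\begin{align}
X&=x\big[1+s(l_S-1)+4x(l_S-2)+6r(l_t-\tfrac12)\big]\,,\nn\\
T&=r\big[1+r(9l_t-11)+g(\tfrac{32}3-8l_t)\big]\,.
\label{eq:OS}
\end{align}
We also use $\sigma=s(M_S)$, $\hg=g(M_t)$, $\ell=\log(M_S^2/M_t^2)$ and
\begin{equation}
B=2NX^2-24T^2\,,
\end{equation}
which is the one-loop value of $\xi$.

\subsection{Three-loop corrections to the trilinear coupling}

We choose the renormalisation scale equal to $F$. We apply $\D$ to eq.~(\ref{eq:LamON}) and trade $(\lambda,x,r)$ for $(\Lambda,X,T)$. The result is
\begin{align}
\Lambda'&=B(1+6T)+24T\Lambda+E\Lambda+24\Lambda^2+\dots\,,\label{eq:flow}\\
E&=NX^2(28-24l_S)+T^2(576l_t-504)-192\hg T\,.\nn
\end{align}
The dots stand for three-loop terms independent of $\Lambda$, whose derivatives are of four-loop order. Terms containing $\Lambda$ must be kept, because $\Lambda'$ and $\Lambda$ are of the same order.

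In the same way, eq.~(\ref{eq:OS}) gives the rates $\eta_X=X'/X$ and $\eta_T=T'/T$:
\begin{align}
\eta_X&=2\sigma+8X+12T+12\Lambda-\frac{22\sigma^2}{N+2}-16\sigma X+12\sigma T+X^2(8N-24-12Nl_S)\nn\\
&\quad+XT(48\ell-72)+T^2(144l_t-84)-96\hg T\,,\nn\\
\eta_T&=18T-16\hg+66T^2-160\hg T-\frac{712}3\hg^2+2NX^2\,.
\label{eq:eta}
\end{align}
The derivatives $\sigma'$ and $\hg'$ are needed only at one loop.

At the minimum, eq.~(\ref{eq:flow}) gives $\Lambda'=-4\Lambda=B$ through two loops. Differentiating it twice, we find
\begin{align}
\Lambda''&=B'(1+6T)+24TB+EB-12B^2\,,\nn\\
\Lambda'''&=B''+48T\eta_TB+24TB'+576T^2B+48B^2\,,
\label{eq:derivs}
\end{align}
where
\begin{equation}
B'=4NX^2\eta_X-48T^2\eta_T\,,\qquad B''=4NX^2(2\eta_X^2+\eta_X')-48T^2(2\eta_T^2+\eta_T')\,.
\end{equation}

We combine $R$ with the logarithm in eq.~(\ref{eq:main}) by writing $R+24B^2\log(M_h^2/v^2)=R_2+R_3$. With $L_{S,t}=\log(M_{S,t}^2/M_h^2)$, the two- and three-loop parts are
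\begin{align}
R_2&=8N\sigma X^2+32NX^3+96NX^2T-1440T^3+768\hg T^2\,,\label{eq:R2}\\
R_3&=NX^2\Big[\frac{12N-40}{N+2}\sigma^2+16\sigma X+240\sigma T+(128+104N)X^2\nn\\
&\qquad\qquad+(576+192\ell)XT-(312+576\ell)T^2-1344\hg T\Big]\nn\\
&\quad-21744T^4+43392\hg T^3+2560\hg^2T^2-24B\big(2NX^2L_S-24T^2L_t\big)\,.\label{eq:R3}
\end{align}

The remaining ingredient is $\kappa_V=1+k_1+k_2$, where
\begin{align}
k_1&=-\frac N6X-\frac52T\,,\nn\\
k_2&=\frac{N(N-68)}{24}X^2-\frac N3\sigma X-\frac34NXT+\Big(\frac{39}8-3\pi^2\Big)T^2+\Big(36-\frac{4\pi^2}3\Big)\hg T\,.
\label{eq:kV}
\end{align}
The terms without $X$ are the SM heavy-top corrections to the $hWW$ coupling~\cite{DGK,KS}. The others are derived in appendix~\ref{app:kin}.

Equation~(\ref{eq:main}) now gives $\kappa_\lambda=\frac53+\delta_2+\delta_3$, with the two- and three-loop corrections
\begin{align}
\delta_2&=\frac53k_1+\frac{R_2}{3\xi}\,,\label{eq:d2}\\
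\delta_3&=\frac{R_3+3k_1R_2}{3\xi}+\frac53k_2-\frac N3X(\sigma+4X+6T)-5T(9T-8\hg)+\frac\xi3\Big(\mathcal S-\frac{N+21}6\Big)\,.\label{eq:d3}
\end{align}

\subsection{Mass relation and checks}

Equations~(\ref{eq:mass}) and~(\ref{eq:derivs}) give the two-loop mass relation
\begin{equation}
\xi=B+\xi\Big(7T-\frac N3X\Big)+2NX^2(\sigma+4X)-72T^3+192\hg T^2\,.
\label{eq:massON}
\end{equation}
It agrees with Ref.~\cite{BKS}, apart from the $W$ and $Z$ loops omitted here. To two-loop accuracy, our $\delta_2$ exceeds the zero-momentum result of that paper by $6T$. This is exactly the momentum-dependent part of the top triangle, $6\kappa M_t^2\sum_ip_i^2/v^3$, evaluated on shell.

We have three checks of the three-loop terms.

\emph{Scale dependence.} Under a common shift of $l_S$ and $l_t$, the quantity $R$ changes by $-24B^2$ times that shift. This cancels the logarithm from the soft loops, which was obtained independently. For this reason $R_3$ contains only logarithms of mass ratios.

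\emph{Large $N$.} The chains of singlet bubbles can be summed to all orders. With $l=\log(M^2/Q^2)$, they give
\begin{equation}
\kappa M^2=x\varphi^2+s\kappa M^2(l-1)\,,\qquad\kappa\frac{\partial W}{\partial\varphi^2}=\frac\lambda2\varphi^2+\frac N2x\kappa M^2(l-1)\,.
\end{equation}
At $Q=M$ one has $x=X(1+\sigma)$, and $R=4N(x^3/X-xX)=NX^2(8\sigma+12\sigma^2+4\sigma^3)$. The first two coefficients match eqs.~(\ref{eq:R2}) and~(\ref{eq:R3}) at large $N$.

\emph{Three-loop diagrams.} Martin computed the top-quark and QCD terms of the three-loop SM potential directly; see eqs.~(4.34)--(4.36) of Ref.~\cite{Martin}. We subtract from his result the expansion of the soft loop, whose masses include the one-loop top contribution. The squared and cubed logarithms that remain in $\kappa W/\varphi^4$ are
\begin{equation}
r^2\big[(24g-9r+36\lambda)l_t^2+g^2(868l_t^2-184l_t^3)+gr(120l_t^3-720l_t^2)+r^2(756l_t^2-333l_t^3)\big]\,.
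\end{equation}
We apply $16\partial_{l_t}^2+8\partial_{l_t}^3$ at $l_t=0$, where $\lambda=-12r^2$. This gives the analogue of $R$ in the variable $\varphi$,
\begin{equation}
R_\varphi=768gr^2-288r^3+18944g^2r^2-17280gr^3-5616r^4\,.
\end{equation}
To change variables we use eq.~(\ref{eq:OS}), $F^2=\varphi^2(1+3r)$, and $\omega\equiv d\log\varphi/dt=1+6T+66T^2-48\hg T$~\cite{DGK,KS}. The result is
\begin{align}
&\frac{\omega^3R_\varphi}{(1+3r)^2}+\big[8\omega^2(\omega-1)+3\omega\omega'\big]\big(-24T^2+192\hg T^2-72T^3\big)\nn\\
&\qquad=768\hg T^2-1440T^3+2560\hg^2T^2+43392\hg T^3-56304T^4\,.
\end{align}
The first four coefficients agree with eqs.~(\ref{eq:R2}) and~(\ref{eq:R3}). The last equals $-21744-60\times24^2$. It therefore confirms both the $T^4$ term of $R_3$ and the contribution $-60$ from eq.~(\ref{eq:W}).

\subsection{Size of the corrections}

We take $M_h=125.10$~GeV, $M_t=172.4$~GeV, $v=246.22$~GeV and $\alpha_s(M_t)=0.108$. We fix $X$ from eq.~(\ref{eq:massON}). Following Ref.~\cite{BKS}, we add $2\kappa^2(6M_W^4+3M_Z^4)/v^4\simeq1.0\times10^{-5}$ to its right-hand side. Table~\ref{tab} evaluates eqs.~(\ref{eq:d2}) and~(\ref{eq:d3}) at the ends of the ranges of $\lambda_S$ that Ref.~\cite{BKS} found to be allowed by stability and unitarity.

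\begin{table}[h]
\begin{tabular}{ccccc}
\hline\hline
\ $N$\ &\ $\lambda_S$\ &\ $X$\ &\ $\kappa_\lambda$, two loops\ &\ $\kappa_\lambda$, three loops\ \\
\hline
1&0&0.02860&1.852&1.845\\
1&7.4&0.02701&1.991&1.973\\
4&0&0.01473&1.778&1.756\\
4&3.7&0.01386&1.935&1.927\\
\hline\hline
\end{tabular}
\caption{On-shell trilinear coupling in the $O(N)$ model. The one-loop value is $5/3$. In this table $\lambda_S$ is the coupling at $Q=M_S$, without the factor $\kappa$.}
\label{tab}
\end{table}

At these four points $\delta_3$ is negative and its magnitude is at most about one fifth of $\delta_2$. Its smallness is partly due to cancellations. In the first row, for instance, the last term of eq.~(\ref{eq:R3}) alone contributes $-0.03$.

\section{CSI Two-Higgs-Doublet Model}
\label{sec:2HDM}

\subsection{Model definition}

This model illustrates the treatment of mixing. The potential is
\begin{equation}
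V^{(0)}=\frac{\lambda_1}2|\Phi_1|^4+\frac{\lambda_2}2|\Phi_2|^4+\lambda_3|\Phi_1|^2|\Phi_2|^2+\lambda_4|\Phi_1^\dagger\Phi_2|^2+\frac{\lambda_5}2\big[(\Phi_1^\dagger\Phi_2)^2+\text{h.c.}\big]\,.
\end{equation}
In this section we set $y_t=0$. We also impose $\lambda_4=\lambda_5$, a custodial relation that the RG then preserves.

With $\lambda_{345}=\lambda_3+2\lambda_4$ and $P=\lambda_1+\lambda_2$, eq.~(\ref{eq:lam}) gives
\begin{equation}
\lambda=\frac{\lambda_1\lambda_2-\lambda_{345}^2}{2(P-2\lambda_{345})}\,,\qquad\tan^2\beta=\frac{\lambda_1-\lambda_{345}}{\lambda_2-\lambda_{345}}\,.
\label{eq:lam2}
\end{equation}
Along this direction the squared masses, in units of $F^2/\kappa$, are
\begin{equation}
x_H=3\lambda-\lambda_{345}\,,\qquad x_A=x_{H^\pm}=\lambda-\lambda_4\,.
\end{equation}
We write $c=\cot2\beta$, $f=(x_H-\lambda)c$ and $\Sigma=x_H+3x_A$.

We take the running masses to be degenerate at the scale $Q=m_\Phi$ equal to their common value, so that $x_H=x_A=x$ there. The angle $\beta$ is defined at the same scale. The degeneracy is imposed only after differentiation, since the RG does not preserve it.

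\subsection{Three-loop corrections to the trilinear coupling}

Applying the $\beta$ functions of appendix~\ref{app:rge} to eq.~(\ref{eq:lam2}) gives
\begin{align}
\D_1\lambda&=24\lambda^2+2x_H^2+6x_A^2\,,\nn\\
\D_2\lambda&=-16x_H^3-48x_A^3-48(2x_H+x_A)f^2+\lambda(24f^2-80x^2)+\dots
\end{align}
The omitted terms are at least quadratic in $\lambda$ and $x_H-x_A$, and do not contribute to eq.~(\ref{eq:R}). The term $\lambda Y^{(1)}$ in eq.~(\ref{eq:Lam1}) does not contribute either, because $Y^{(1)}$ is quadratic in $x_H-x_A$.

At the degenerate point with $\lambda=0$ we find
\begin{gather}
\D_1\lambda=\D_1x_H=8x^2\,,\qquad\D_1x_A=8(1+c^2)x^2\,,\qquad\D_1f^2=48c^2(1+c^2)x^3\,,\nn\\
\D_1^2\Sigma=(1280+1152c^2+1152c^4)x^3\,,\qquad\D_2\Sigma=-(192+960c^2+384c^4)x^3\,.
\end{gather}
The terms of eq.~(\ref{eq:R}) are then as follows, with the part linear in $\lambda$ kept in the first:
\begin{align}
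\D_1^2\lambda&=32(4+3c^2)x^3+384(2-c^2)\lambda x^2\,,\nn\\
\D_2\D_1\lambda&=4x\D_2\Sigma=-(768+3840c^2+1536c^4)x^4\,,\nn\\
\D_1\D_2\lambda&=-(2176+9024c^2+7296c^4)x^4\,,\nn\\
\D_1^2\Lambda^{(1)}+\tfrac14\D_1^3\lambda&=12(\D_1\lambda)^2+(\D_1x_H)^2+3(\D_1x_A)^2-x\D_1^2\Sigma\nn\\
&=-(256+768c^2+960c^4)x^4\,.
\end{align}
The minimum condition gives $\lambda=4x^2$. Hence
\begin{equation}
R=32(4+3c^2)x^3-(128+15168c^2+9792c^4)x^4\,.
\label{eq:R2HDM}
\end{equation}
From appendix~\ref{app:kin},
\begin{equation}
\kappa_V=1-\frac23x-\Big[\frac{16}3+(75+4K_0)c^2\Big]x^2\,,\qquad\kappa_V'=-\Big(\frac{16}3+4c^2\Big)x^2\,.
\label{eq:kV2}
\end{equation}

Reference~\cite{BKS}, working along a fixed direction, found the two-loop coefficient $32(4+21c^2)$. The difference from eq.~(\ref{eq:R2HDM}) is due to the exchange of $H$ between two one-loop tadpoles. This adds $-18c^2x^3\varphi^4(l-1)^2$ to $\kappa W$, where $l=\log(m_\Phi^2/Q^2)$, and hence $-576c^2x^3$ to $R$. It is the counterpart for $\lambda_{hhh}$ of the mass shift identified in Ref.~\cite{Slavich}.

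As a check, at $c=0$ the model reduces to that of section~\ref{sec:ON} with $N=4$, $y_t=0$ and $\lambda_S=\lambda=4x^2$. Using $X=x(1-8x)$, the two results for $R$ agree.

\subsection{Mass relation and size of the corrections}

At the degenerate point $\Lambda'=8x^2+\D_2\lambda-2x\D_1\Sigma$. Equation~(\ref{eq:mass}) becomes
\begin{equation}
\xi=8x^2\Big[1-\Big(\frac{40}3+21c^2\Big)x\Big]\,.
\end{equation}
We use it to eliminate $x$ in favour of $x_0=\sqrt{\xi/8}\simeq0.0143$. Equation~(\ref{eq:main}) then gives
\begin{align}
\kappa_\lambda&=\frac53+\Big(\frac{38}9+4c^2\Big)x_0+\frac{x_0^2}3\Big[192\log(8x_0)+8\mathcal S+\frac{1816}9-(1598+20K_0)c^2-846c^4\Big]\nn\\
&\simeq\frac53+\big(0.060+0.057c^2\big)-\big(0.017+0.112c^2+0.058c^4\big)\,.
\label{eq:final2}
\end{align}
The two parentheses in the last line are the two- and three-loop terms.

The three-loop coefficient of $c^2$ is about twice the two-loop one and has the opposite sign. One reason is that mixing removes six sevenths of the two-loop $c^2$ term in $R$. The largest value of $\tan\beta$ allowed in Ref.~\cite{BKS} is $1.855$, or $c^2\simeq0.43$. There the two- and three-loop terms are $+0.085$ and $-0.076$.

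\section{Discussion}
\label{sec:disc}

The two models behave differently. In the $O(N)$ model the three-loop terms change $\kappa_\lambda$ by about one percent at the points considered, which supports the two-loop predictions of Ref.~\cite{BKS}. In the CSI-2HDM the scalar terms make $\kappa_\lambda$ rise with $\cot^22\beta$ at two loops and fall at three. The $\tan\beta$ dependence of a two-loop result is therefore not reliable. We have not shown that the four-loop terms are small at large $|c|$.

Equation~(\ref{eq:final2}) omits the top quark. It shows the size of the scalar corrections but is not a full prediction. The top-quark terms in $R$ follow from eq.~(\ref{eq:R}) and published $\beta$ functions. Those in $\kappa_V$ need a two-loop calculation with two mass scales, which we have not performed. Since $\kappa_V$ is measurable, eq.~(\ref{eq:main}) can also be used with $\kappa_V$ as an input.

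All our results neglect the EW gauge couplings, so the Goldstone bosons in the soft loop are massless. The imaginary part that they produce is an artefact of this limit, and we have dropped it. Including the $W$ and $Z$ masses would change the constant $\mathcal S$ and add hard terms proportional to the gauge couplings. Finally, $\hat\lambda_{hhh}$ characterises the vertex at the Higgs pole. A cross section for Higgs pair production also needs the dependence on the invariant mass of the pair~\cite{FS}.

\section{Summary}
\label{sec:sum}

We have derived the on-shell Higgs trilinear coupling of CSI models at three loops in the gaugeless limit, including loop-induced mixing. The hard potential enters only through its second and third logarithmic derivatives, which are fixed by the one-loop potential and the two-loop $\beta$ functions. The light fields add a universal term containing $\log M_h$.

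For the $O(N)$ model, the complete three-loop correction is eq.~(\ref{eq:d3}). Its pure top-quark and QCD potential terms agree with a direct three-loop calculation. For the degenerate CSI-2HDM, the scalar corrections are given in eq.~(\ref{eq:final2}), and they reverse the dependence on $\tan\beta$ found at two loops.

\appendix

\section{Loop functions}
\label{app:loop}

Let $\int_\triangle$ denote integration over three Feynman parameters, with $\int_\triangle1=\frac12$. Let $q=y_1y_2+y_2y_3+y_3y_1$. For equal internal masses and equal external $p^2$,
\begin{align}
J&=m^2\Big(\log\frac{m^2}{Q^2}-1\Big)\,,\nn\\
B_0&=-\int_0^1dy\,\log\frac{m^2-y(1-y)p^2}{Q^2}=-\log\frac{m^2}{Q^2}+\frac{p^2}{6m^2}+\frac{p^4}{60m^4}+\dots\,,\nn\\
C_0&=\int_\triangle\frac1{m^2-qp^2}=\frac1{2m^2}+\frac{p^2}{8m^4}+\frac{p^4}{30m^6}+\dots
\end{align}
We define
\begin{equation}
K_0=\int_\triangle\frac1q=\frac4{\sqrt3}\mathrm{Cl}_2\Big(\frac\pi3\Big)\simeq2.3439\,,\qquad K_1=\int_\triangle\frac1{1-q}\simeq0.67125\,.
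\label{eq:K}
\end{equation}
At $p^2=M_h^2=1$, the values needed for the soft loops are
\begin{align}
m=M_h:&\quad J=L-1\,,\quad B_0=2-\frac\pi{\sqrt3}-L\,,\quad\frac{dB_0}{dp^2}=\frac{2\pi}{3\sqrt3}-1\,,\quad C_0=K_1\,,\nn\\
m=0:&\quad J=0\,,\quad\mathrm{Re}\,B_0=2-L\,,\quad\frac{dB_0}{dp^2}=-1\,,\quad C_0=-K_0\,.
\end{align}

\section{Two-loop kinetic terms}
\label{app:kin}

Write the hard kinetic terms as $\frac12Z(\partial\varphi)^2+\frac12Y\varphi^2(\partial\vec n)^2$. Then
\begin{equation}
\kappa_V=\sqrt{\frac YZ}\,\Big(1+\frac12\frac{d\log Y}{d\log\varphi}\Big)\,.
\label{eq:kVZY}
\end{equation}
We work in Euclidean space with $d=4-2\eps$. The heavy scalars have squared mass $u\propto\varphi^2$, and $l=\log(u/Q^2)$.

In a slowly varying background, the heavy propagator between points separated by $\Delta$ is
\begin{equation}
\Big[1+\frac1{24}\Delta^\mu\Delta^\nu(\partial_\mu\partial_\nu u)\,\partial_u-\frac16(\partial^2u)\,\partial_u^2-\frac1{12}(\partial u)^2\,\partial_u^3\Big]\G(\Delta;u)\,.
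\label{eq:prop}
\end{equation}
Here $\G$ is the free propagator, and $u$ is evaluated at the midpoint.

\subsection{Sunrise diagrams}

Each sunrise diagram has the form $-A\iint\vec\varphi(y_1)\cdot\vec\varphi(y_2)\,\mathcal P$, where $\vec\varphi=\varphi\vec n$. The factor $\mathcal P$ is a product of $j$ heavy and $3-j$ massless propagators. Inserting eq.~(\ref{eq:prop}) and integrating by parts gives, up to $\mathcal O(\eps)$,
\begin{equation}
\delta Y=A\,\frac Kd\,,\qquad\delta Z=A\Big[(1-2\eps)\frac Kd+\frac{8j}3\,\eps\,uI_2+\frac{2j}3\,u^2I_3\Big]\,.
\label{eq:sun}
\end{equation}
Here $K=\int\Delta^2\mathcal P$. The quantity $I_n$ is the $n$th derivative of the vacuum integral $\int\mathcal P$ with respect to the squared mass of one heavy line.

For $j=2$ we use the standard integral with powers $a$ and $1$ on the heavy lines and $b$ on the massless line. At $u=1$ it equals
\begin{equation}
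\frac{\Gamma(a+b-\frac d2)\,\Gamma(1+b-\frac d2)\,\Gamma(\frac d2-b)\,\Gamma(a+b+1-d)}{\Gamma(a)\,\Gamma(\frac d2)\,\Gamma(a+2b+1-d)}\,.
\end{equation}
Multiplying the massless propagator by $\Delta^2$ turns $1/k^2$ into $-4\eps/k^4$.

For $j=3$, let $I(w)$ be the vacuum integral with squared masses $(w,1,1)$. It obeys~\cite{FJJ}
\begin{gather}
w(w-4)\frac{dI}{dw}=(1-2\eps)(w-2)I+\frac{2\,\Gamma(\eps)^2}{1-\eps}\big(w^{1-\eps}-1\big)\,,\nn\\
I(1)=\frac{3\,\Gamma(1+\eps)^2}{2(1-\eps)(1-2\eps)}\Big(K_0-\frac1{\eps^2}\Big)+\mathcal O(\eps)\,.
\end{gather}
We also use $\Delta^2\G=4\eps\,\partial_u\G+4u\,\partial_u^2\G$.

In both cases $\eps\,uI_2\to1$. Omitting a common factor $1-2\eps l$, the other integrals are
\begin{align}
j=2:&\quad K=\frac2\eps-2\,,&u^2I_3&=-\frac1\eps-\frac32\,,\nn\\
j=3:&\quad K=\frac2\eps+2-\frac83K_0\,,&u^2I_3&=-\frac1\eps-\frac73+\frac23K_0\,.
\end{align}

\subsection{$N$-scalar models}

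The sunrise diagram has $j=2$ and $A=Nx^2$. By eq.~(\ref{eq:prop}), the figure-eight diagram adds $Nsx(1-2\eps l)(\frac23-\frac1{3\eps})$ to $Z$.

At one loop each heavy scalar adds $x_i/3$ to $Z$, and in $d$ dimensions this term scales as $x_i^{1-\eps}$. The coupling counterterms therefore add $\frac16(\frac1\eps-1-l)\sum_i\D_1x_i$.

The remaining pole, $Nx^2/2\eps$, is the same in $Z$ and $Y$ and reproduces the two-loop anomalous dimension of the Higgs field. After subtracting it,
\begin{equation}
Z=1+\frac N3x+Nx^2\Big(\frac l3+\frac34\Big)+\frac N3sx(l+1)\,,\qquad Y=1-Nx^2\Big(l+\frac14\Big)\,.
\end{equation}
Equation~(\ref{eq:kVZY}) gives
\begin{equation}
\kappa_V=1-\frac N6x+\frac{N^2}{24}x^2-Nx^2\Big(\frac{2l}3+\frac32\Big)-\frac N6sx(l+1)\,.
\label{eq:kVMS}
\end{equation}
With eq.~(\ref{eq:OS}), this yields the terms of eq.~(\ref{eq:kV}) that do not contain $T$.

No irreducible two-loop diagram contains both a top quark and a singlet. The mixed term therefore comes from $-\frac N6x\,\kappa_{V,t}/Z_t$, where the subscript $t$ denotes the result with top loops only. We have $x=XY_t$, $Y_t/Z_t=1+7T$ and $\kappa_{V,t}=1-\frac52T$. The mixed term is $-\frac34NXT$.

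\subsection{CSI-2HDM}

In the Higgs basis the two doublets are real four-vectors $\vec\varphi$ and $\vec\chi$. At the degenerate point, and at leading order in $\lambda$, the potential is
\begin{equation}
\frac x2\vec\varphi^{\,2}\vec\chi^{\,2}+f(\vec\varphi\cdot\vec\chi)\vec\chi^{\,2}+\frac12xc^2(\vec\chi^{\,2})^2\,.
\end{equation}
Equation~(\ref{eq:kVMS}) thus applies with $N=4$ and $s=12xc^2$. The coupling $f$ adds two further contributions.

The first is the sunrise diagram with $j=3$ and $A=6f^2$. Its counterterm comes from the term $72f^2$ in $\sum_i\D_1x_i$, evaluated in a fixed basis. Together they give
\begin{equation}
\delta Y=f^2\Big(\frac92-4K_0-6l\Big)\,,\qquad\delta Z=f^2\Big(\frac{13}2+4K_0+6l\Big)\,.
\end{equation}

The second is the one-loop tadpole, equal to $6f\,\vec\varphi\cdot\vec\chi$ times the propagator at coincident points. It induces $\vec\chi=\zeta\vec\varphi$, with
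\begin{equation}
\zeta=6f(1-l)\,,\qquad\theta\equiv\frac{d\zeta}{d\log\varphi}=-12f\,.
\end{equation}
This value of $\theta$ agrees with the mixing entry in eq.~(17) of Ref.~\cite{Slavich}. The kinetic term of $\vec\chi$ gives $\delta Y=\zeta^2$ and $\delta Z=(\zeta+\theta)^2$. The derivative terms of eq.~(\ref{eq:prop}), inserted in the tadpole, give a further $\delta Z=4f(\zeta+\theta)$.

The total is
\begin{equation}
\delta\kappa_V=f^2(6l-67-4K_0)\,.
\end{equation}
Its scale dependence cancels against the running of the one-loop term $-\Sigma/6$. Setting $l=0$ gives eq.~(\ref{eq:kV2}).

\section{$\beta$ functions of the CSI-2HDM}
\label{app:rge}

For $\lambda_4=\lambda_5$, and with gauge and Yukawa couplings set to zero, the $\beta$ functions are~\cite{MV,CE}
\begin{align}
\D_1\lambda_1&=12\lambda_1^2+4\lambda_3^2+4\lambda_3\lambda_4+4\lambda_4^2\,,\nn\\
\D_1\lambda_3&=P(6\lambda_3+2\lambda_4)+4\lambda_3^2+4\lambda_4^2\,,\nn\\
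\D_1\lambda_4&=2\lambda_4(P+4\lambda_3+6\lambda_4)\,,\nn\\
\D_2\lambda_1&=-78\lambda_1^3-\lambda_1(20\lambda_3^2+20\lambda_3\lambda_4+26\lambda_4^2)-16\lambda_3^3-24\lambda_3^2\lambda_4-72\lambda_3\lambda_4^2-56\lambda_4^3\,,\nn\\
\D_2\lambda_3&=-(\lambda_1^2+\lambda_2^2)(15\lambda_3+4\lambda_4)-P(36\lambda_3^2+16\lambda_3\lambda_4+32\lambda_4^2)\nn\\
&\quad-12\lambda_3^3-4\lambda_3^2\lambda_4-34\lambda_3\lambda_4^2-56\lambda_4^3\,,\nn\\
\D_2\lambda_4&=-\lambda_4\big[7(\lambda_1^2+\lambda_2^2)+P(40\lambda_3+44\lambda_4)+28\lambda_3^2+76\lambda_3\lambda_4+26\lambda_4^2\big]\,.
\end{align}
Those of $\lambda_2$ follow from $\lambda_1\leftrightarrow\lambda_2$. The degenerate point of section~\ref{sec:2HDM} is
\begin{equation}
\lambda_{345}=3\lambda-x\,,\qquad\lambda_4=\lambda-x\,,\qquad P=2x(1+2c^2)+2\lambda(1-2c^2)\,.
\end{equation}

\end{document}
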